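\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Stable CMC hypersurfaces with free boundary in a ball]{A short proof of Barbosa's theorem on stable CMC hypersurfaces with free boundary in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma^n$ be a stable CMC hypersurface with free boundary in the unit ball of $\mathbb{R}^{n+1}$, with area $A$, boundary measure $L$ and mean curvature $H$. We give a short proof that
\[
nA\leq L\leq nA\left(\frac{1+\sqrt{1+4H^2}}{2}\right),
\]
and that $\Sigma$ is totally geodesic or starshaped if its boundary is embedded. This is a theorem of E. Barbosa, who had $4(n+1)H^2$ in place of $4H^2$. One computation with the index form gives both inequalities and the sign of the support function.
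\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the closed unit ball of $\mathbb{R}^{n+1}$, $n\geq2$, centered at the origin. We consider compact immersed hypersurfaces $\Sigma\subset B$ of constant mean curvature (CMC) $H$ with \emph{free boundary}, that is, orthogonal to $\partial B$ along $\partial\Sigma$. They are the critical points of area under a volume constraint, and they are \emph{stable} when they minimize the constrained problem to second order. We write $A$ and $L$ for the measures of $\Sigma$ and $\partial\Sigma$. We call $\Sigma$ \emph{starshaped} if it misses the origin and its radial projection to $\partial B$ is injective.

Ros and Vergasta \cite[Theorem 8]{RV} showed that a stable $\Sigma$ with embedded boundary is totally geodesic or starshaped, provided that $L\geq nA$. Barbosa removed the last hypothesis.

\begin{theorem}[Barbosa \cite{B}]\label{barbosa}
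Every stable CMC hypersurface $\Sigma$ with free boundary in $B$ satisfies
\[
nA\leq L\leq nA\left(\frac{1+\sqrt{1+4(n+1)H^2}}{2}\right).
\]
When $\partial\Sigma$ is embedded, $\Sigma$ is totally geodesic or starshaped.
\end{theorem}

Here $n=\dim\Sigma$ and the radius is $1$, as in the proof in \cite{B}; other balls are covered by scaling. We give a direct proof of the following form of Theorem \ref{barbosa}, in which the upper bound is smaller.

\begin{theorem}\label{main}
Every stable CMC hypersurface $\Sigma$ with free boundary in $B$ satisfies
\[
nA\leq L\leq nA\left(\frac{1+\sqrt{1+4H^2}}{2}\right).
\]
If $H=0$, then $\Sigma$ is totally geodesic. If $H\neq0$, then the support function of $\Sigma$ has no interior zero, and $\Sigma$ is starshaped whenever $\partial\Sigma$ is embedded.
\end{theorem}

The two corollaries in \cite{B} follow. The first is immediate, since the support function vanishes at a point mapped to the origin, and it needs no hypothesis on the boundary. The second is due to Ros--Vergasta \cite{RV} and Nunes \cite{N}.

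\begin{corollary}
A stable CMC hypersurface with free boundary in $B$ that passes through the origin is totally geodesic.
\end{corollary}

\begin{corollary}\label{cor}
For $n=2$, a stable CMC surface with free boundary in $B$ is an equatorial disk or a spherical cap.
\end{corollary}

Two routes to Theorem \ref{barbosa} are available. The proof in \cite{B} first selects a component of the Gauss map and uses it to estimate the index form on functions vanishing on $\partial\Sigma$. This yields $L\geq nA$. It then runs the argument of \cite[p.~29]{RV} on the positive and negative parts of the support function $u$, where a nonsmooth test function with zero second variation has to be excluded. Finally it applies the strong maximum principle and returns to the first estimate for the upper bound.

The other route is the later theorem of Wang and Xia \cite{WX} that every stable $\Sigma$ is totally umbilical, after which even Theorem \ref{main} can be checked on the examples. Their proof needs a new Minkowski formula for conformal vector fields, the interior and boundary equations of the resulting test functions, and an auxiliary function to determine the sign of the second variation. We use none of these, and we do not recover their classification for $n\geq3$.

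Our proof tests stability on the vector-valued function
\[
\Big(\int_\Sigma f\Big)N-f\int_\Sigma N,
\]
where $N$ is the Gauss map and $f$ is $u$ or its negative part. Balancing a component of $N$ against a function that vanishes on the boundary is an idea of Nunes \cite[Proposition 2.1]{N}, which Barbosa made quantitative and applied to $u$. Truncating $u$ goes back to \cite{RV}. What we add is to use all of $N$ at once, and to balance it against the negative part of $u$. The boundary term then forces that part to vanish. So the sign of $u$ comes first, $L\geq nA$ is a consequence, and there is no component to select and no borderline case to exclude. The final passage from $u>0$ to injectivity of the radial projection is the covering argument of Ros and Vergasta (see also \cite[Section 4]{AS}), which we include in full.

\section{A Stability Lemma for the Support Function}

Let $x:\Sigma^n\to B$ be an immersion of a compact, connected, orientable manifold with nonempty boundary, with $x(\partial\Sigma)\subset\partial B$. Let $N=(N_1,\dots,N_{n+1})$ be a unit normal, $\sigma=-dN$ the shape operator and $u=\langle x,N\rangle$ the support function. We assume that $H=\frac1n\operatorname{tr}\sigma$ is constant, and we choose $N$ so that
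\[
H\geq0.
\]
The free boundary condition says that the outward conormal of $\partial\Sigma$ is $x$. In particular $u=0$ on $\partial\Sigma$.

We use the classical identities (see \cite{BC} or \cite[Section 2]{AS})
\begin{equation}\label{identities}
\tfrac12\Delta|x|^2=n+nHu,\qquad \Delta N+|\sigma|^2N=0,\qquad \Delta u+|\sigma|^2u=-nH.
\end{equation}
Integrating the first one gives
\begin{equation}\label{minkowski}
L-nA=nH\int_\Sigma u.
\end{equation}
The index form of $\Sigma$ is
\[
I(f,g)=\int_\Sigma\big(\langle\nabla f,\nabla g\rangle-|\sigma|^2fg\big)-\int_{\partial\Sigma}fg,
\]
and stability means that $I(\varphi,\varphi)\geq0$ for all smooth $\varphi$ with $\int_\Sigma\varphi=0$; see \cite{RV}. By density in $H^1(\Sigma)$, the same holds for Lipschitz $\varphi$ of mean zero. (Connectedness is no restriction: on a disconnected $\Sigma$, a nowhere zero, locally constant $\varphi$ of mean zero has $I(\varphi,\varphi)<0$.)

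\begin{lemma}\label{L}
Suppose that $\Sigma$ is stable, and let $f$ be either $u$ or $\min\{u,0\}$. Then
\[
0\leq\int_\Sigma f\leq\frac{nHA^2}{L}.
\]
\end{lemma}

\begin{proof}
Put $s=\int_\Sigma f$ and $m=\int_\Sigma N\in\mathbb{R}^{n+1}$, so that $|m|\leq A$. The function $f$ is Lipschitz and vanishes on $\partial\Sigma$. Also $f^2=fu$ and $|\nabla f|^2=\langle\nabla f,\nabla u\rangle$ almost everywhere. Integration by parts and \eqref{identities} therefore give
\[
I(f,f)=I(f,u)=nHs,\qquad I(f,N_i)=0.
\]
Since $|N|=1$ and $|\nabla N|^2=|\sigma|^2$, we have $\sum_iI(N_i,N_i)=-L$. Each function $\varphi_i=sN_i-m_if$ has mean zero, so
\[
0\leq\sum_{i=1}^{n+1}I(\varphi_i,\varphi_i)=-Ls^2+nH|m|^2s.
\]
Thus $s$ lies between the two roots $0$ and $nH|m|^2/L$ of the right-hand side.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
\emph{The inequalities.} By Lemma \ref{L}, the continuous nonpositive function $\min\{u,0\}$ has nonnegative integral. Hence $u\geq0$. Lemma \ref{L} with $f=u$, combined with \eqref{minkowski}, gives
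\[
0\leq L-nA\leq\frac{n^2H^2A^2}{L}.
\]
So $\lambda=L/(nA)$ satisfies $\lambda\geq1$ and $\lambda(\lambda-1)\leq H^2$, that is,
\[
1\leq\lambda\leq\frac{1+\sqrt{1+4H^2}}{2}.
\]
For later use, note that $u\geq0$ gives $\Delta|x|^2>0$, so $|x|<1$ in the interior of $\Sigma$.

\medskip
\emph{The case $H=0$.} Now $u\geq0$ and $\int_\Sigma u=0$, so $u\equiv0$. Hence $x$ is a tangent vector field on $\Sigma$, and $\sigma(x)=-\nabla u=0$. The field $-x$ points inward on $\partial\Sigma$, so its flow exists for all $t\geq0$. Along each orbit $N$ is constant and the position is multiplied by $e^{-t}$. Every orbit therefore accumulates on $x^{-1}(0)$, a finite set because $x$ is an immersion of a compact manifold. So $N$ takes finitely many values. It is then constant, and $\Sigma$ is totally geodesic.

\medskip
\emph{The case $H>0$.} An interior zero of $u$ would be a minimum at which $\Delta u=-nH<0$. Hence $u>0$ in the interior. In particular $x$ never vanishes, and the radial projection $p=x/|x|:\Sigma\to\mathbb{S}^n$ is a local diffeomorphism in the interior, where the radial direction is transverse to $\Sigma$.

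Suppose now that $\partial\Sigma$ is embedded. Then $x$ is injective near $\partial\Sigma$, and $|x|$ has conormal derivative $1$ on $\partial\Sigma$. So, for $r<1$ close to $1$, the set $\Sigma_r=\{|x|\leq r\}$ is $\Sigma$ with a collar removed. It is a compact connected manifold on which $p$ is a local diffeomorphism up to the boundary, and $p=x/r$ embeds $\partial\Sigma_r$.

Let $\Gamma$ be a component of $\partial\Sigma_r$. By the Jordan--Brouwer theorem, $p(\Gamma)$ divides $\mathbb{S}^n$ into two compact domains, and $p$ maps a collar of $\Gamma$ onto a collar of $p(\Gamma)$ in one of them. Glue a copy of the other domain to $\Sigma_r$ along $\Gamma$, and extend $p$ to it by the inclusion. Doing this for every $\Gamma$ produces a local homeomorphism from a closed connected manifold to $\mathbb{S}^n$. Such a map is a covering, and hence a bijection because $n\geq2$. Letting $r\to1$, we find that $p$ is injective in the interior of $\Sigma$.

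On $\partial\Sigma$ the map $p=x$ is injective by hypothesis. Finally, suppose that an interior point $q$ and a boundary point $q'$ had the same image. Since $p$ is open at $q$, an interior point near $q'$ would share its image with a different interior point near $q$, which is impossible. Thus $p$ is injective on $\Sigma$, and $\Sigma$ is starshaped.
\end{proof}

\section{Proof of Corollary \ref{cor}}

\begin{proof}
We use the following result of Ros and Vergasta \cite[Theorem 11]{RV}, which played no part above: a stable CMC surface with free boundary in a ball of $\mathbb{R}^3$ has embedded boundary, and it is an equatorial disk, a spherical cap, or a surface of genus one. By Theorem \ref{main}, either $\Sigma$ is totally geodesic, in which case it covers an equatorial disk and so is one, or $p$ embeds $\Sigma$ in $\mathbb{S}^2$. In both cases the genus is zero.
\end{proof}

\end{document}
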